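\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
 {\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\D{{\mathcal D}}
\def\En{{\mathcal E}}

\title{Mean field games with common noise and critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existence theorem of Carmona, Delarue and Lacker for mean field games with common noise requires the control to be penalized at an order $p'$ strictly larger than the order of growth $p$ of the rewards. The theory is extended here to the critical case $p'=p>1$, which contains the quadratic models. For rewards that are merely continuous, and without convexity, monotonicity or nondegeneracy, weak solutions exist from every initial law on a maximal time interval. If this interval is not the whole horizon, an energy bound blows up at its endpoint. Global existence follows for games that are monotone or mean-reverting at infinity, and the maximal interval is found exactly for lower order perturbations of linear-quadratic games. Counterexamples show that the range of exponents is optimal.
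\end{abstract}

\maketitle

\section{Introduction}

Mean field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe equilibria of large populations. When the players share a noise $B$, their distribution is a random flow $(\mu_s)$. A representative player, who also has a private noise $W$, maximizes
\[
\E\Bigl[\int_0^Tf(s,X_s,\mu_s,\alpha_s)ds+g(X_T,\mu_T)\Bigr]
\]
subject to
\[
dX_s=b(s,X_s,\mu_s,\alpha_s)ds+\sigma(s,X_s,\mu_s)dW_s+\sigma_0(s,X_s,\mu_s)dB_s .
\]
In equilibrium, $\mu_s$ is the law of the optimal state given the common information.

The basic existence result is due to Carmona, Delarue and Lacker \cite[Theorem 3.2]{CDL}; see also \cite{CDLerr}. It produces a \emph{weak} solution, in which the control is relaxed and the common information may exceed that of $B$. The rewards need only be continuous. They may grow at order $p$ in the state and the measure, but the control must be penalized at an order $p'>p$. This excludes the most familiar models, in which all the costs are quadratic. It is pointed out in \cite[Section 5.2]{CDL} that existence can fail when $p'=p$, and the authors ask for conditions under which it holds. That question is the subject of this paper.

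The compactness method of \cite{CDL} has since been carried to controlled volatilities with bounded data \cite{BT}, to rough common noise \cite{BHYY}, and to moderate interactions \cite{Djete}. Unbounded controls are treated by quadratic backward equations in \cite{HS}. The results known to us for critical growth with common noise use much more structure than \cite{CDL} does. Linear-quadratic games reduce to Riccati equations, as in \cite{BSYY}. Affine dynamics with smooth convex costs are solved under a weak monotonicity condition by Ahuja \cite{Ahuja}. Carmona and Delarue \cite[Chapter 3]{CDII} solve them under the weak mean-reverting condition of \cite{CD13}, which is the route suggested in \cite{CDL}. Yan \cite{Yan} allows nonconvex costs of quadratic growth, for additive nondegenerate noise and regular couplings that are monotone and confining. For Lipschitz or smooth systems there is also a local theory based on decoupling fields and master equations \cite{Delarue,FI,MB,MZZ}, in which a solution is continued as long as a Lipschitz constant stays finite.

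Two obstacles appear when $p'=p$ and the data are only continuous. First, the estimates control exactly the moment of order $p$, whereas passing to the limit in the rewards requires uniform integrability at that order. Second, an a priori bound for a game need not hold for its truncations, so that one cannot simply truncate and let the level grow.

We handle both through a conditional estimate. A solution is called \emph{tame} if at every time the expected future control energy is bounded by a multiple of $1+|X_s|^p+\int|x|^p\mu_s(dx)$. Tameness improves itself to uniform integrability, by the argument of Gehring's lemma \cite{Gehring} in its stopping time form \cite{DM}. Tame solutions can moreover be extended backward in time, by a step that depends only on the constant. As there is no uniqueness, there is no value function to serve as terminal reward for this step. We build a continuous substitute by letting a public lottery choose among the solutions on the later interval. The use of public randomization to convexify continuation payoffs comes from game theory \cite{SZ,HRR}, and the partition of unity that defines the lottery is the device of Cellina \cite{Cellina}. Backward induction in small steps is standard for forward-backward equations \cite{Delarue}, and dynamic programming for sets of mean field equilibria is studied in \cite{IZ,AM}.

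The main result, Theorem \ref{th:main}, holds for all exponents $p'\ge p\ge1$ with $p'>1$. It states that either tame solutions exist from every initial time and law, or they exist from all times after some $t^*<T$, and their constant blows up at $t^*$ at least at a specified rate. When $p'>p$ only the first case occurs. This contains the theorem of \cite{CDL}, lowers the moment required of the initial law from $p'$ to $p$, and allows volatilities of linear growth for every $p$. When $p'=p$, we deduce that an a priori bound on the solutions of the game itself implies global existence, provided the individual problem is coercive. We check this bound for games that are monotone or mean-reverting at infinity. For a linear-quadratic game with arbitrary continuous lower order terms, $t^*$ is exactly the last conjugate time of the leading part. For every other pair of exponents, existence can fail on all horizons. We do not obtain a necessary and sufficient condition for an arbitrary critical game to be solvable: $t^*$ marks the failure of a bound that is uniform in the initial law, and particular solutions may start before it.

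Section \ref{se:setup} gives the definitions and the main theorem. Section \ref{se:estimates} contains the estimates and Section \ref{se:continuation} the continuation argument. Section \ref{se:global} treats global existence, and Section \ref{se:counter} the counterexamples. Two technical lemmas are proved in the appendices.

\section{Weak MFG solutions and the main theorem}\label{se:setup}

\subsection{Set-up and standing assumption}
Fix $T>0$. For a Polish space $E$, the space $\P(E)$ of probability measures has the weak topology, and $\P^p(E)$ has the $p$-Wasserstein metric. Supremum norms of paths are written $\|\cdot\|$. For $\nu\in\P^p(\R^d)$, let $\bar\nu$ be its mean, and set
\[
|\nu|_p:=\Bigl(\int|x|^p\nu(dx)\Bigr)^{1/p},\qquad N(x,\nu):=1+|x|^p+|\nu|_p^p .
\]
The data $b,f$ are functions of $(s,x,\nu,a)\in[0,T]\times\R^d\times\P^p(\R^d)\times A$. The volatilities $\sigma,\sigma_0$ are functions of $(s,x,\nu)$, and $g$ is a function of $(x,\nu)$.

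\begin{assumption}{\textbf{A}}
The following is in force unless stated otherwise.
\begin{enumerate}
\item[(A.1)] $A$ is a closed subset of a Euclidean space, with a fixed element $a_0$.
\item[(A.2)] $p'\ge p\ge1$ and $p'>1$.
\item[(A.3)] The data are measurable, and continuous in $(x,\nu,a)$ for each $s$.
\item[(A.4)] The functions $b,\sigma,\sigma_0$ are $c_1$-Lipschitz in $x$, and
\[
|b|\le c_1(1+|x|+|\nu|_p+|a|),\qquad |\sigma|+|\sigma_0|\le c_1(1+|x|+|\nu|_p).
\]
\item[(A.5)] For some $c_2,c_3>0$,
\[
|g|\le c_2N(x,\nu),\qquad -c_2\bigl(N(x,\nu)+|a|^{p'}\bigr)\le f\le c_2N(x,\nu)-c_3|a|^{p'} .
\]
\end{enumerate}
\end{assumption}

We write $C$ for constants depending only on $T,p,p',|a_0|,c_1,c_2,c_3$ and the dimensions. We also set $\gamma:=p(p'-1)/p'>0$.

\subsection{Weak solutions}
Fix an initial time $t\in[0,T]$. Let $\V$ be the set of measures $q=ds\,q_s(da)$ on $[t,T]\times A$, with $q_s\in\P(A)$, that have a finite first moment. Give it the $1$-Wasserstein metric. The \emph{energy} of $q$ is
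\[
\En_{s,r}(q):=\int_s^r\!\int_A|a|^{p'}q_u(da)du .
\]
It is lower semicontinuous, and $\En_{t,T}$ has compact sublevel sets because $p'>1$. For a flow of measures $m=(m_s)$ and a control $\Lambda$, the state equation is
\begin{equation}\label{eq:state}
dX_s=\int_Ab(s,X_s,m_s,a)\Lambda_s(da)ds+\sigma(s,X_s,m_s)dW_s+\sigma_0(s,X_s,m_s)dB_s .
\end{equation}
The reward collected after time $s$ is
\[
\Gamma_s(m,q,x):=\int_s^T\!\int_Af(u,x_u,m_u,a)q_u(da)du+g(x_T,m_T).
\]

Let $\X$ be the space of triples $(w,q,x)$, where $q\in\V$ and $w,x$ are continuous paths on $[t,T]$. The triple $(w,q,x)^s$ is obtained by stopping $w$ and $x$ at $s$ and setting $q_u=\delta_{a_0}$ for $u>s$. This operation is continuous. For $\mu\in\P(\X)$, let $\mu^s$ be its image under stopping, and let $\mu_s$ be the law of $x_s$ under $\mu$. When $\mu$ is inserted in \eqref{eq:state} or in $\Gamma$, it stands for the flow $(\mu_s)$. A random tuple $(B,W,\mu,\Lambda,X)$, with $\xi:=X_t$, generates the filtrations
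\[
\G_s:=\sigma(B_{\cdot\wedge s},\mu^s),\qquad
\H_s:=\G_s\vee\sigma(\xi,W_{\cdot\wedge s}),\qquad
\F_s:=\G_s\vee\sigma\bigl((W,\Lambda,X)^s\bigr),
\]
which we complete. A control $\Lambda'$, defined on any space carrying a copy of $(\xi,B,W,\mu)$, is \emph{compatible} if for each $s$ its restriction to $[t,s]$ is conditionally independent of $\H_T$ given $\H_s$. It is \emph{admissible} if in addition $\E\int_t^T\!\int|a|^p\Lambda'_s(da)ds<\infty$. We then put $J(\Lambda'):=\E\Gamma_t(\mu,\Lambda',X')$, where $X'$ is the strong solution of \eqref{eq:state} with flow $\mu$, control $\Lambda'$ and initial value $\xi$.

\begin{definition}\label{def:solution}
Let $\lambda\in\P^p(\R^d)$. A \emph{weak MFG solution from $(t,\lambda)$}, or a \emph{solution} for short, is a random tuple $(B,W,\mu,\Lambda,X)$ such that:
\begin{enumerate}
\item $(B,W)$ is an $(\F_s)$-Wiener process started at time $t$, the variables $\xi$, $W$ and $(B,\mu)$ are independent, and $\xi$ has law $\lambda$.
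\item $\mu$ is the conditional law of $(W,\Lambda,X)$ given $(B,\mu)$, and $\int\|x\|^pd\mu<\infty$ a.s.
\item $X$ solves \eqref{eq:state} with flow $\mu$ and control $\Lambda$.
\item $\Lambda$ is admissible, and $J(\Lambda)\ge J(\Lambda')$ for every admissible $\Lambda'$.
\end{enumerate}
\end{definition}

For $t=0$ this is \cite[Definition 3.1]{CDL}. Our topologies on controls and measures are weaker than the ones used there, but they induce the same Borel $\sigma$-fields on the spaces of \cite{CDL}. For $t=T$, a solution is just a random variable with law $\lambda$. The next lemma is a form of the corrected compatibility criterion of \cite{CDLerr}.

\begin{lemma}\label{le:compat}
Under (1)--(3), $\Lambda$ is compatible if and only if
\begin{equation}\label{eq:indep}
(W_u-W_s)_{u\ge s}\ \text{ is independent of }\ \F_s\vee\G_T,\quad\text{for every }s.
\end{equation}
In that case, if $h$ is bounded and $\G_T$-measurable and $k$ is a bounded function of $(W_u-W_s)_{u\ge s}$, then
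\begin{equation}\label{eq:compat}
\E[hk\,|\,\F_s]=\E[h\,|\,\G_s]\,\E[k].
\end{equation}
\end{lemma}

\begin{proof}
By (2), the law of $(W,\Lambda,X)^s$ given $\G_T$ is $\mu^s$, which is $\G_s$-measurable. Hence $\E[h|\F_s]=\E[h|\G_s]$, and \eqref{eq:indep} is equivalent to \eqref{eq:compat}. By (1), the right side of \eqref{eq:compat} equals $\E[hk|\H_s]$. Now $\H_T$ is generated by $\H_s$ and the products $hk$. Since $X$ is a strong solution, $\F_s$ is generated by $\H_s$ and the restriction of $\Lambda$ to $[t,s]$. So \eqref{eq:compat} is equivalent to compatibility.
\end{proof}

For a solution, every $(\F_s)$-progressive control is therefore compatible. Let $\Lambda'$ be such a control, admissible and equal to $\Lambda$ before time $s$. Since the player may switch to $\Lambda'$ on any event of $\F_s$,
\begin{equation}\label{eq:condopt}
\E[\Gamma_s(\mu,\Lambda',X')\,|\,\F_s]\le\E[\Gamma_s(\mu,\Lambda,X)\,|\,\F_s].
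\end{equation}

\subsection{The main theorem}
In the present notation, the result to be improved reads as follows.

\begin{theorem}[{\cite[Theorem 3.2]{CDL}, \cite{CDLerr}}]\label{th:CDL}
In addition to \textbf{A}, suppose that $p'>p$, that $\lambda\in\P^{p'}(\R^d)$, and that $|\sigma|^2+|\sigma_0|^2\le c(1+|x|^{p_\sigma}+|\nu|_p^{p_\sigma})$ for some $c$ and some $p_\sigma\in[0,2\wedge p]$. Then there is a solution from $(0,\lambda)$, with $\E\,\En_{0,T}(\Lambda)<\infty$.
\end{theorem}

We use it only when $A$ and the support of $\lambda$ are compact and the volatilities are bounded. Then (A.5) holds for every exponent $p'$, with suitable constants, and one may take $p_\sigma=0$.

\begin{definition}
Write $N_s:=N(X_s,\mu_s)$. A solution on $[t,T]$ is \emph{$K$-tame} if
\[
\E[\En_{s,T}(\Lambda)\,|\,\F_s]\le KN_s\quad\text{a.s., for every }s\in[t,T].
\]
Let $K(t)\in[0,\infty]$ be the infimum of the numbers $K$ such that, for every $\lambda\in\P^p(\R^d)$, there exists a $K$-tame solution from $(t,\lambda)$.
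\end{definition}

Thus $K(T)=0$. If $K(t)<\infty$, the game started at time $t$ has a solution with finite expected energy for every initial law in $\P^p(\R^d)$.

\begin{theorem}\label{th:main}
Under Assumption \textbf{A} there is a constant $C_0$, with the same dependence as $C$, such that for $0\le t<r\le T$,
\begin{equation}\label{eq:step}
C_0(1+K(r))(r-t)^\gamma\le1\quad\Longrightarrow\quad K(t)\le C_0(1+K(r)).
\end{equation}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $K(t)<\infty$ for all $t\in[0,T]$. In particular there is a weak MFG solution from every $(t,\lambda)\in[0,T]\times\P^p(\R^d)$.
\item[(b)] There is $t^*\in[0,T)$ such that $K(t^*)=\infty$ and
\[
C_0^{-1}(t-t^*)^{-\gamma}<1+K(t)<\infty\qquad\text{for }t\in(t^*,T].
\]
In particular $T-t^*>C_0^{-1/\gamma}$, and there is a weak MFG solution from every $(t,\lambda)\in(t^*,T]\times\P^p(\R^d)$.
\end{enumerate}
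If $p'>p$, then (a) holds.
\end{theorem}

\section{Conditional estimates}\label{se:estimates}

In this section the game is played on an interval $[t,r]\subset[0,T]$. It satisfies \textbf{A}, except that its terminal reward is bounded in absolute value by $\kappa N$ for some $\kappa\ge1$. The constants $C$ do not depend on $\kappa$. Set
\[
S_{s,r}:=\sup_{s\le u\le r}N_u,\qquad D_{s,r}:=\int_s^r\!\int_A|a|\Lambda_u(da)du ,
\]
and abbreviate $\En_{s,r}:=\En_{s,r}(\Lambda)$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
D_{s,r}^p\le(r-s)^\gamma\En_{s,r}^{p/p'}\le(r-s)^\gamma(1+\En_{s,r}).
\end{equation}
For a solution we also have $\E[N_s|\G_s]=1+2|\mu_s|_p^p\le2N_s$.

\begin{lemma}\label{le:moments}
(i) Let $\Phi$ be convex and increasing on $\R_+$, with $\Phi(0)=0$ and $\Phi(2y)\le c_\Phi\Phi(y)$. On any filtered space, let $X$ solve \eqref{eq:state} with a continuous adapted flow $m$. Then, with a constant depending also on $c_\Phi$,
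\[
\E\Bigl[\Phi\bigl(\sup_{[s,r]}|X|\bigr)\Big|\F_s\Bigr]\le C\,\E\Bigl[\Phi\bigl(1+|X_s|+\sup_{[s,r]}|m|_p+D_{s,r}\bigr)\Big|\F_s\Bigr].
\]
(ii) For a solution,
\begin{align}
\E\bigl[\sup\nolimits_{[s,r]}|\mu_u|_p^p\,\big|\,\F_s\bigr]&\le C\bigl(N_s+\E[D_{s,r}^p|\G_s]\bigr),\label{eq:mom1}\\
\E[S_{s,r}\,|\,\F_s]&\le C\bigl(N_s+\E[D_{s,r}^p|\G_s]+\E[D_{s,r}^p|\F_s]\bigr).\label{eq:mom2}
\end{align}
Moreover $S_{t,r}$ and $\En_{t,r}$ are integrable.
\end{lemma}

\begin{proof}
Let $X^*$ and $m^*$ be the suprema of $|X|$ and $|m|_p$ on a subinterval $[v,v+h]$, with $h\le1$. We use (A.4), the Burkholder--Davis--Gundy inequality for moderate functions \cite[Theorem IV.4.10]{RY}, and the bound $\Phi(\sqrt h\,y)\le\sqrt h\,\Phi(y)$. They give
\begin{multline}\label{eq:smallstep}
\E[\Phi(X^*)|\F_s]\le C\,\E[\Phi(1+|X_v|+D_{s,r})|\F_s]\\
+C\sqrt h\;\E[\Phi(X^*)+\Phi(m^*)|\F_s],
\end{multline}
and the same holds for stopped processes. Stop when $|X|$ is large, choose $h$ small enough to absorb $\Phi(X^*)$, and iterate. This proves (i).

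For (ii), take $\Phi(y)=y^p$ and stop at the first time $|\mu_u|_p\ge n$. By (i) the conditional moments of the stopped process are finite. The stopping time is $\G_T$-measurable, so $(m^*)^p\le\E[(X^*)^p|\G_T]$ for the stopped processes. After conditioning \eqref{eq:smallstep} on $\G_s$, both terms with the factor $\sqrt h$ can thus be absorbed. Iterating and letting $n\to\infty$ gives \eqref{eq:mom1} with $\G_s$ in place of $\F_s$ on the left. The two left sides agree by \eqref{eq:compat}. Then \eqref{eq:mom2} follows from (i), and $S_{t,r}$ is integrable. Finally $J(\Lambda)\ge J(\delta_{a_0})>-\infty$, so $\En_{t,r}$ is integrable by (A.5).
\end{proof}

\begin{lemma}\label{le:short}
There is a constant $C_1$ such that, if $C_1\kappa(r-t)^\gamma\le1$, every solution on $[t,r]$ is $C_1\kappa$-tame and satisfies $\E[S_{s,r}|\F_s]\le CN_s$ for all $s$. If $p'>p$, every solution is tame, whatever the length of the interval, with a constant depending only on $\kappa$ and on the quantities on which $C$ depends.
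\end{lemma}

\begin{proof}
Put $e_s:=\E[\En_{s,r}|\F_s]$ and $\bar e_s:=\E[\En_{s,r}|\G_s]$. Let $X'$ be the state of a player who switches to $a_0$ at time $s$. By \eqref{eq:condopt} and (A.5),
\[
c_3e_s\le C\kappa\,\E\bigl[S_{s,r}+\sup\nolimits_{[s,r]}N(X'_u,\mu_u)\,\big|\,\F_s\bigr]\le C\kappa\,\E[S_{s,r}|\F_s],
\]
where the last step is Lemma \ref{le:moments}(i). With $\theta:=(r-t)^\gamma$, \eqref{eq:mom2} and \eqref{eq:holder} now yield a constant $C'$ such that
\begin{equation}\label{eq:absorb}
e_s\le C'\kappa\bigl(N_s+\theta(e_s+\bar e_s)\bigr).
\end{equation}
Take $C_1=4C'$, so that $C'\kappa\theta\le1/4$. Conditioning on $\G_s$ gives $\bar e_s\le4C'\kappa N_s$, and then $e_s\le3C'\kappa N_s$. In particular $\theta(e_s+\bar e_s)\le2N_s$, and \eqref{eq:mom2} gives the bound on $S_{s,r}$.

If $p'>p$, Young's inequality gives $D_{s,r}^p\le\theta\En_{s,r}+C_\theta$ for every $\theta>0$. Then \eqref{eq:absorb} holds for every $\theta$, with $C_\theta N_s$ in place of $N_s$, and we conclude in the same way.
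\end{proof}

The next lemma replaces the higher moment that is available when $p'>p$.

\begin{lemma}\label{le:gehring}
For a $K$-tame solution on $[t,r]$, and with $L=C(1+K)$,
\[
\E\bigl[(S_{t,r}-\ell N_t)^+\bigr]\le L\,\ell^{-1/L}\,\E[N_t],\qquad\ell\ge1 .
\]
\end{lemma}

\begin{proof}
The process $Z_s:=S_{t,s}$ is adapted, continuous and increasing. By tameness, \eqref{eq:holder} and \eqref{eq:mom2}, we have $\E[Z_r|\F_s]\le LZ_s$. Take a finite grid containing $t$ and $r$. On the event $\Omega_\ell:=\{Z_r>\ell Z_t\}$, let $\tau$ be the first grid time at which $Z>\ell Z_t$. Summing over the values of $\tau$ gives $\E[Z_r;\Omega_\ell]\le L\,\E[Z_\tau;\Omega_\ell]$. As the mesh tends to zero, $Z_\tau\to\ell Z_t$ on $\Omega_\ell$. By dominated convergence, the convex function $h(\ell):=\E[(Z_r-\ell Z_t)^+]$ satisfies
\[
h(\ell)\le L\ell\,\E[Z_t;\Omega_\ell]=-L\ell\,h'(\ell+).
\]
Hence $\ell^{1/L}h(\ell)$ is nonincreasing, and $h(1)\le L\,\E[Z_t]$.
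\end{proof}

Consequently, along any family of $K$-tame solutions, uniform integrability of $N_t$ implies that of $S_{t,r}$. The inequality is linear in the law, so the same holds for mixtures of $K$-tame solutions.

\section{Continuation of tame solutions}\label{se:continuation}

\subsection{Strategy}
This section proves Theorem \ref{th:main}. Fix $t<r$ with $K(r)<\infty$, put $K:=1+K(r)$, and fix $\lambda\in\P^p(\R^d)$. For each integer $n\ge1\vee|a_0|$, we summarize the $K$-tame solutions on $[r,T]$ by a continuous terminal reward at time $r$. We then solve a truncated game on $[t,r]$ with this reward and glue the two pieces. The result is an approximate solution whose state has a small jump at $r$. Finally we let $n\to\infty$.

Optimality will be tested against the following controls. A \emph{simple rule} is a map $\phi$ of $(\xi,B,W,\mu)$ into $\V$ of the form
\[
\phi_u=\sum_jw_{ij}(\xi,B_{\cdot\wedge s_i},W_{\cdot\wedge s_i},\mu^{s_i})\,\delta_{a_j},\qquad u\in(s_i,s_{i+1}].
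\]
Here $(s_i)$ is a finite partition of $[t,T]$, the $a_j$ are finitely many points of $A$, and the weights $w_{ij}$ are continuous. The following variant of \cite[Lemma 3.11]{CDL} is proved in Appendix \ref{ap:simple}.

\begin{lemma}\label{le:simple}
For each initial time there is a countable family of simple rules with the following property. Suppose that $(B,W)$ is an $(\H_s)$-Wiener process and that $\E[|\xi|^p+\int\|x\|^pd\mu]<\infty$. Then $J(\Lambda')\le\sup_\phi J(\phi(\xi,B,W,\mu))$ for every admissible $\Lambda'$, the supremum being over the family.
\end{lemma}

\subsection{A continuous terminal reward}
For $y$ in the lattice $n^{-1}\mathbb Z^d$, let $\chi_y(x):=\prod_{j=1}^d(1-n|x_j-y_j|)^+$. These functions sum to one, and $\chi_y(x)>0$ implies $|x-y|\le\sqrt d/n$. For $\nu\in\P^p(\R^d)$, let $\chi\nu$ be the law on the lattice with weights $\int\chi_yd\nu$. For a signed measure $\rho$ on the lattice, put
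\[
\|\rho\|_*:=\sum_y(1+|y|^p)|\rho(y)| .
\]
Both $\chi\nu(y)$ and $\|\chi\nu\|_*$ are continuous in $\nu\in\P^p(\R^d)$. By Scheff\'e's lemma, $\nu\mapsto\chi\nu$ is continuous for the norm $\|\cdot\|_*$.

Among the laws on the lattice with finite norm, choose a dense sequence $(\lambda_i)$, each of whose terms charges every lattice point. The open sets
\[
O_i:=\bigl\{\nu:(1+|\nu|_p^p)\|\chi\nu-\lambda_i\|_*<1/n\bigr\}
\]
cover the metric space $\P^p(\R^d)$. Let $(\psi_i)$ be a locally finite continuous partition of unity with $\psi_i=0$ outside $O_i$. Note that $|\lambda_i|_p^p\le C(1+|\nu|_p^p)$ for $\nu\in O_i$.

For each $i$, let $P_i$ be the law of a $K$-tame solution from $(r,\lambda_i)$. Put
\[
P_{i,y}:=P_i(\,\cdot\,|X_r=y),\qquad u_i(y):=\E^{P_{i,y}}[\Gamma_r(\mu,\Lambda,X)].
\]
By independence, the law of $(B,W,\mu)$ under $P_{i,y}$ does not depend on $y$. Tameness, \eqref{eq:mom2} and (A.5) give $|u_i(y)|\le CKN(y,\lambda_i)$. The function
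\[
g_n(x,\nu):=\sum_{i,y}\psi_i(\nu)\chi_y(x)u_i(y)
\]
is therefore continuous and satisfies $|g_n|\le\kappa N$, where $\kappa=CK\ge K$ does not depend on $n$. From now on we assume that
\begin{equation}\label{eq:small}
C_1\kappa(r-t)^\gamma\le1 .
\end{equation}

\subsection{Gluing}
Consider the game on $[t,r]$ with terminal reward $g_n$ and control set $A_n:=\{a\in A:|a|\le n\}$. Replace $\sigma$ and $\sigma_0$ by their projections on the ball of radius $n$, and $\lambda$ by its image under the projection on the ball of radius $n$. By Theorem \ref{th:CDL} this game has a solution $(B^0,W^0,\mu^0,\Lambda^0,X^0)$, with filtrations $(\G^0_s)$ and $(\F^0_s)$. The estimates of Section \ref{se:estimates} apply to it with constants independent of $n$.

Enlarge its probability space by drawing the following variables in order, each conditionally on all that precede it.
\begin{enumerate}
\item An index $I$, equal to $i$ with probability $\psi_i(\mu^0_r)$.
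\item A lattice point $\zeta'$, equal to $y$ with probability $\chi_y(X^0_r)$.
\item A lattice point $\zeta$. With probability $1\wedge(\lambda_I(\zeta')/\chi\mu^0_r(\zeta'))$ it equals $\zeta'$. Otherwise it is drawn from the normalized measure $(\lambda_I-\chi\mu^0_r)^+$.
\item A tuple $(B^1,W^1,\mu^1,\Lambda^1,X^1)$ with law $P_{I,\zeta}$, whose filtrations we denote by $(\G^1_s)$ and $(\F^1_s)$.
\end{enumerate}
The index is public and the lattice points are private. Accordingly we set $(\G^n_s,\F^n_s):=(\G^0_s,\F^0_s)$ for $s<r$, and for $s\ge r$,
\[
\G^n_s:=\G^0_r\vee\sigma(I)\vee\G^1_s,\qquad
\F^n_s:=\F^0_r\vee\sigma(I,\zeta',\zeta)\vee\F^1_s .
\]
Concatenating increments gives an $(\F^n_s)$-Wiener process $(B,W)$ on $[t,T]$. Let $(m^n_s,\Lambda^n_s,X^n_s)$ equal $(\mu^0_s,\Lambda^0_s,X^0_s)$ for $s<r$ and $(\mu^1_s,\Lambda^1_s,X^1_s)$ for $s\ge r$. Put $\xi^n:=X^n_t$. The jump of $X^n$ at $r$ is $\Delta^n:=\zeta-X^0_r$.

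\medskip\noindent\textit{First step: conditional laws.}
The law of $I$ given $\F^0_r$ is $\G^0_r$-measurable. The law of $(B^1,W^1,\mu^1)$ given $\F^0_r\vee\sigma(I,\zeta',\zeta)$ depends only on $I$. Hence $\G^n_T$ is conditionally independent of $\F^0_r$ given $\G^0_r$. It is also conditionally independent of $\F^0_r\vee\sigma(\zeta',\zeta)$ given $\G^0_r\vee\sigma(I)$.

Given $\G^0_r\vee\sigma(I)$, the pair $(\zeta',\zeta)$ is the maximal coupling of $\chi\mu^0_r$ and $\lambda_I$. So, given this $\sigma$-field, the tuple in (4) has law $\sum_y\lambda_I(y)P_{I,y}=P_I$. It follows that $m^n_s$ is the conditional law of $X^n_s$ given $\G^n_T$, for every $s\in[t,T]$. On $\{\zeta\ne\zeta'\}$, the conditional distributions of $\zeta'$ and $\zeta$ are the positive and negative parts of $\chi\mu^0_r-\lambda_I$. Since $\mu^0_r\in O_I$,
\begin{equation}\label{eq:jump}
\E[|\Delta^n|^p\,|\,\G^n_T]\le Cn^{-p}+C\|\chi\mu^0_r-\lambda_I\|_*\le C/n .
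\end{equation}

Next, \eqref{eq:compat} holds for $(\G^n_s,\F^n_s)$. For $s\ge r$, condition on $\F^0_r\vee\sigma(I,\zeta',\zeta)$ and use \eqref{eq:compat} under $P_I$. For $s<r$, it suffices to take $k=k_0k_1$, with $k_0$ a function of the increments of $W^0$ after $s$ and $k_1$ a function of $W^1$. Then $\E[hk_1|\F^0_r]=\E[h|\G^0_r]\E[k_1]$, and \eqref{eq:compat} for the first piece applies. In particular \eqref{eq:indep} holds for the glued filtrations. As $\xi^n$ is independent of $\G^0_r$, and hence of $\G^n_T$, we see that $\xi^n$, $W$ and $\G^n_T$ are independent.

Finally, let $\tilde X^n:=X^n-\Delta^n1_{[r,T]}$, which is continuous, and define
\[
\mu^n:=\text{Law}\bigl((W,\Lambda^n,\tilde X^n)\,\big|\,\G^n_T\bigr).
\]
By \eqref{eq:compat} with $k=1$, the stopped measure $(\mu^n)^s$ is $\G^n_s$-measurable. By \eqref{eq:jump}, the flows $\mu^n_s$ and $m^n_s$ stay within distance $Cn^{-1/p}$ in $\P^p(\R^d)$.

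\medskip\noindent\textit{Second step: bounds.}
Put $N^n_s:=N(X^n_s,m^n_s)$. We have
\begin{equation}\label{eq:junction}
N^n_r\le C\bigl(N(X^0_r,\mu^0_r)+|\Delta^n|^p\bigr).
\end{equation}
The second piece is $K$-tame, and Lemma \ref{le:short} applies to the first by \eqref{eq:small}. Together with \eqref{eq:junction}, this gives
\begin{equation}\label{eq:almosttame}
\E[\En_{s,T}(\Lambda^n)\,|\,\F^n_s]\le C\kappa\bigl(N^n_s+\E[|\Delta^n|^p\,|\,\F^n_s]\bigr),\qquad s\in[t,T].
\end{equation}
The variables $N^n_t$ are uniformly integrable in $n$. By Lemma \ref{le:gehring}, so are the variables $\sup_{s<r}N^n_s$. By \eqref{eq:jump} and \eqref{eq:junction}, so are the $N^n_r$. The law of the second piece is a mixture of the $P_i$, so a second use of Lemma \ref{le:gehring} shows that
\begin{equation}\label{eq:ui}
\sup\nolimits_{t\le s\le T}N^n_s\quad\text{is uniformly integrable in }n .
\end{equation}

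\medskip\noindent\textit{Third step: approximate optimality.}
Fix a simple rule $\phi$, and take $n$ so large that its atoms lie in $A_n$. Let $\Lambda'^n:=\phi(\xi^n,B,W,\mu^n)$. Define a state $X'^n$ with flow $m^n$ as follows. On $[t,r)$ it solves the truncated state equation from $\xi^n$. At time $r$ it jumps to a lattice point $\zeta''$, drawn with probabilities $\chi_y(X'^n_{r-})$ by means of a new independent uniform variable. It then solves \eqref{eq:state} on $[r,T]$.

Condition on $\F^0_r\vee\sigma(I,\zeta'')$, with $(I,\zeta'')=(i,y)$. Then $(B^1,W^1,\mu^1)$ has the same law as under $P_{i,y}$, and the restriction of $\Lambda'^n$ to $[r,T]$ is an adapted functional of this triple. In the solution $P_i$, this functional may be played on the event $\{X_r=y\}$, which has positive probability. By \eqref{eq:condopt}, the conditional reward after time $r$ is at most $u_i(y)$. Moreover
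\[
\E[u_I(\zeta'')|\F^0_r]=g_n(X'^n_{r-},\mu^0_r),\qquad \E[u_I(\zeta')|\F^0_r]=g_n(X^0_r,\mu^0_r).
\]
The restriction of $\Lambda'^n$ to $[t,r]$ is admissible in the truncated game. The optimality of $\Lambda^0$ therefore gives
\[
\E\Gamma_t(m^n,\Lambda'^n,X'^n)\le\E\Bigl[\int_t^r\!\int_Af(s,X^0_s,\mu^0_s,a)\Lambda^0_s(da)ds+u_I(\zeta')\Bigr].
\]
With $\zeta$ in place of $\zeta'$, the right side is exactly $\E\Gamma_t(m^n,\Lambda^n,X^n)$. The error made by this replacement is
\[
\E\sum_y(\chi\mu^0_r-\lambda_I)(y)\,u_I(y)\le CK\,\E\bigl[(1+|\mu^0_r|_p^p)\|\chi\mu^0_r-\lambda_I\|_*\bigr]\le CK/n .
\]
Thus
\begin{equation}\label{eq:almostopt}
\E\Gamma_t(m^n,\Lambda'^n,X'^n)\le\E\Gamma_t(m^n,\Lambda^n,X^n)+CK/n .
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}
\textit{First step: limit points.}
The expected energies are bounded by \eqref{eq:almosttame}. Hence $(W,\Lambda^n,\tilde X^n)$ is tight by Lemma \ref{le:stability}. Its laws are the mean measures of the $\mu^n$, so $\mu^n$ is tight in $\P(\X)$. By \eqref{eq:jump} and \eqref{eq:ui}, there is a superlinear function $\Psi$ with $\sup_n\E\int\Psi(\|x\|^p)d\mu^n<\infty$. The state marginals of $\mu^n$ are therefore tight for the $p$-Wasserstein metric on path space.

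Along a subsequence, $(B,W,\mu^n,\Lambda^n,\tilde X^n)$ converges in law to some $(B,W,\mu,\Lambda,X)$. Jointly with it, $(m^n,X^n)$ converges in law to $((\mu_s),X)$ for the uniform metric.

Conditions (1) and (2) of Definition \ref{def:solution}, and \eqref{eq:indep}, hold for the $n$th tuple with its truncated initial law. The independence and conditional law statements among them are identities between expectations of bounded continuous functions of the tuple and of its stopped versions. So they pass to the limit, and $\xi$ has law $\lambda$. The state equation holds by Lemma \ref{le:stability}.

Multiply \eqref{eq:almosttame} by a nonnegative bounded continuous function of the tuple stopped at $s$, and take expectations. Using the lower semicontinuity of the energy, \eqref{eq:jump} and \eqref{eq:ui}, we obtain
\[
\E[\En_{s,T}(\Lambda)\,|\,\F_s]\le C\kappa N_s .
\]
By Lemma \ref{le:compat}, $\Lambda$ is admissible.

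\medskip\noindent\textit{Second step: optimality.}
Let $\phi$ be a simple rule. As $\phi$ is continuous, $\Lambda'^n$ converges in law to $\phi(\xi,B,W,\mu)$, jointly with the other variables. The jump of $X'^n$ is at most $\sqrt d/n$. Apply Lemma \ref{le:stability}(b) to the left side of \eqref{eq:almostopt} and Lemma \ref{le:stability}(a) to the right side. This gives $J(\phi(\xi,B,W,\mu))\le J(\Lambda)$, and $\Lambda$ is optimal by Lemma \ref{le:simple}.

The limit is thus a $C\kappa$-tame solution from $(t,\lambda)$. Since $\kappa=C(1+K(r))$ and $\lambda$ was arbitrary, \eqref{eq:step} follows.

\medskip\noindent\textit{Conclusion.}
Suppose that (a) fails, and let $t^*:=\sup\{t:K(t)=\infty\}$. If $K(t^*)$ were finite, \eqref{eq:step} would make $K$ finite on a neighborhood of $t^*$ in $[0,T]$, which is impossible. So $K(t^*)=\infty$, and $t^*<T$. For each $r>t^*$, the hypothesis of \eqref{eq:step} must then fail for the pair $(t^*,r)$. This is (b).

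If $p'>p$, Lemma \ref{le:short} bounds $K$ by a fixed constant wherever it is finite, which excludes (b). \qed

\section{Global existence at the critical exponent}\label{se:global}

In this section $p'=p$, and constants may also depend on the additional assumptions. An inequality containing $\epsilon$ and $C_\epsilon$ is asserted for every $\epsilon>0$, with a suitable constant $C_\epsilon$.

\subsection{A priori bounds imply existence}
The following condition makes the problem of a single player coercive. It does not restrict the strength of the interaction.

\begin{assumption}{\textbf{C}}
There is $c>0$ such that both $f(s,x,\nu,a)+c|a|^p$ and $g(x,\nu)$ are at most $\epsilon|x|^p+C_\epsilon(1+|\nu|_p^p)$.
\end{assumption}

\begin{theorem}\label{th:apriori}
Assume \textbf{A} and \textbf{C}. Suppose there is a constant $L$ such that every solution, from any $(t,\lambda)\in[0,T]\times\P^p(\R^d)$, satisfies
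\begin{equation}\label{eq:apriori}
\E\,\En_{t,T}(\Lambda)\le L(1+|\lambda|_p^p).
\end{equation}
Then alternative (a) of Theorem \ref{th:main} holds.
\end{theorem}

\begin{proof}
It suffices to show that all solutions are tame with one constant, since this excludes (b). Take a solution from $(t,\lambda)$ on its canonical space, and fix $s\in[t,T)$. Define $e_s$ and $\bar e_s$ as in Lemma \ref{le:short}, with $r=T$.

\textit{First step.} Let $P_\omega$ be a regular conditional probability given $\G_s$. Restrict $(B-B_s,W-W_s,\Lambda,X)$ to $[s,T]$, and replace $\mu$ by its image under the same restriction. We claim that, for almost every $\omega$, this tuple is a solution from $(s,\mu_s(\omega))$ under $P_\omega$.

Since $\G_s\subset\F_s\cap\G_T$, the Wiener property after $s$, property \eqref{eq:indep} after $s$, and the identity $\mu=\text{Law}((W,\Lambda,X)|\G_T)$ all survive the conditioning. Each is expressed by countably many identities, so one null set suffices. The state equation survives too, because its stochastic integrals are almost sure limits of elementary ones. The law of $X_s$ given $\G_T$ is $\mu_s$, which is constant under $P_\omega$. With \eqref{eq:indep}, this gives the independence required in (1). The restricted tuple thus satisfies (1)--(3), and its control is admissible by Lemma \ref{le:compat}.

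Now apply \eqref{eq:condopt} to the countably many rules that Lemma \ref{le:simple} provides for the initial time $s$, evaluated at the restricted tuple. Conditioning on $\G_s$ shows that, for almost every $\omega$, none of them is better than $\Lambda$ under $P_\omega$. This proves the claim. By \eqref{eq:apriori}, $\bar e_s\le L(1+|\mu_s|_p^p)$.

\textit{Second step.} Let $X'$ be the state after a switch to $a_0$ at time $s$. In \eqref{eq:condopt}, use \textbf{C} on the right and (A.5) on the left. Together with Lemma \ref{le:moments}, this gives
\begin{align*}
ce_s&\le C\epsilon\,\E[S_{s,T}|\F_s]+C_\epsilon\E\bigl[\sup\nolimits_{[s,T]}N(X'_u,\mu_u)\big|\F_s\bigr]\\
&\le C\epsilon e_s+C_\epsilon(N_s+\bar e_s).
\end{align*}
For small $\epsilon$ we get $e_s\le C(1+L)N_s$.
\end{proof}

\subsection{Monotonicity at infinity}

\begin{assumption}{\textbf{M}}\
\begin{enumerate}
\item[(M.1)] $|b(s,0,\nu,a_0)|+|\sigma(s,0,\nu)|+|\sigma_0(s,0,\nu)|\le\epsilon|\nu|_p+C_\epsilon$.
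\item[(M.2)] $f=f_1(s,x,a)+f_2(s,x,\nu)$ with $|f_2|\le CN$. For $h=g$ and for $h=f_2(s,\cdot,\cdot)$, uniformly in $s$,
\[
\int\bigl(h(x,\nu)-h(x,\nu')\bigr)(\nu-\nu')(dx)\le\epsilon|\nu|_p^p+C_\epsilon(1+|\nu'|_p^p).
\]
\end{enumerate}
\end{assumption}

The Lasry--Lions condition is (M.2) with zero on the right. Unlike that condition, (M.2) is preserved when terms of lower order are added to $f_2$ and $g$.

\begin{theorem}\label{th:monotone}
Under \textbf{A}, \textbf{C} and \textbf{M}, alternative (a) holds.
\end{theorem}

\begin{proof}
Take a solution from $(t,\lambda)$, and put $e:=\E\,\En_{t,T}$ and $n_0:=1+|\lambda|_p^p$. By \eqref{eq:mom2}, $\E S_{t,T}\le C(n_0+e)$. Let $X'$ be the state under the constant control $a_0$, and let $m'_s$ be the law of $X'_s$ given $\G_T$. By (M.1), the proof of Lemma \ref{le:moments}(i) applies to $X'$ with $|\mu_u|_p$ replaced by $\epsilon|\mu_u|_p+C_\epsilon$. Hence
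\[
\E\|X'\|^p\le\delta e+C_\delta n_0\qquad\text{for every }\delta>0 .
\]
We use optimality, then (M.2) conditionally on $\G_T$, and then \textbf{C} and (A.5):
\begin{align*}
0&\le\E[\Gamma_t(\mu,\Lambda,X)-\Gamma_t(\mu,\delta_{a_0},X')]\\
&\le\E[\Gamma_t(m',\Lambda,X)-\Gamma_t(m',\delta_{a_0},X')]+C\epsilon(n_0+e)+C_\epsilon(1+\E\|X'\|^p)\\
&\le-ce+C\epsilon(n_0+e)+C_\epsilon(1+\E\|X'\|^p).
\end{align*}
Choosing first $\epsilon$ and then $\delta$ small gives \eqref{eq:apriori}.
\end{proof}

\subsection{Concavity at infinity}
Call a function $h$ \emph{negligible of order $j$} if $|h|\le\epsilon(|x|+|\nu|_2+|a|)^j+C_\epsilon$.

\begin{assumption}{\textbf{Q}}
The exponents are $p=p'=2$, and $A$ is a Euclidean space.
\begin{enumerate}
\item[(Q.1)] For some bounded measurable matrices $b_1,b_2,b_3$, the functions $\sigma$, $\sigma_0$ and $b-(b_1(s)x+b_2(s)\bar\nu+b_3(s)a)$ are negligible of order $1$.
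\item[(Q.2)] For some measurable $F$ and $G$, the functions $f-F$ and $g-G$ are negligible of order $2$. For some $c>0$, both $F+c|a|^2$ and $G$ are concave and differentiable in $(x,a)$. Uniformly in $s$, their gradients are Lipschitz in $(x,\nu,a)$ and bounded at $(0,\delta_0,0)$.
\end{enumerate}
\end{assumption}

The lower order terms need no regularity beyond \textbf{A}, and no concavity. Since
\[
F(s,x,\nu,a)\le F(s,0,\nu,0)+C(1+|\nu|_2)(|x|+|a|)-c|a|^2,
\]
and similarly for $G$, Assumption \textbf{Q} implies \textbf{C}. The conditions below involve the gradients only at Dirac masses, so we set
\[
(F_x,F_a)(s,x,a):=(\partial_xF,\partial_aF)(s,x,\delta_x,a),\qquad G_x(x):=\partial_xG(x,\delta_x).
\]
For a control $h$ on $[t,T]$, let $y^h$ solve $\dot y=b_1y+b_3h$ with $y_t=0$.

We say that the game is \emph{mean-reverting at infinity} if there are $c',C>0$ with the following property. For every $t$ and every deterministic $\beta\in L^2([t,T];A)$, the solution of $\dot x=(b_1+b_2)x+b_3\beta$ with $x_t=0$ satisfies
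\begin{equation}\label{eq:revert}
\int_t^T\bigl(F_x\cdot y^\beta_s+F_a\cdot\beta_s\bigr)ds+G_x(x_T)\cdot y^\beta_T\le C-c'\int_t^T|\beta_s|^2ds,
\end{equation}
where $F_x$ and $F_a$ are evaluated at $(s,x_s,\beta_s)$. This is implied by the weak mean-reverting condition of \cite{CD13}. Indeed, suppose that $b_2=0$, that $\partial_aF(s,0,\delta_x,0)$ is bounded, and that $x\cdot\partial_xF(s,0,\delta_x,0)$ and $x\cdot\partial_xG(0,\delta_x)$ are at most $C(1+|x|)$. Then $y^\beta=x$, and concavity gives
\[
F_x\cdot x+F_a\cdot a\le C(1+|x|+|a|)-2c|a|^2,\qquad G_x\cdot x\le C(1+|x|).
\]

We say that the game is \emph{linear-quadratic at infinity} if $F_x$, $F_a$ and $G_x$ are linear in $(x,a)$. In that case $t\in[0,T)$ is a \emph{conjugate time} if the linear system
\begin{equation}\label{eq:linear}
\begin{gathered}
\dot x=(b_1+b_2)x+b_3\beta,\qquad-\dot Y=b_1^\top Y+F_x(s,x,\beta),\\
F_a(s,x,\beta)+b_3^\top Y=0
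\end{gathered}
\end{equation}
has a nonzero solution on $[t,T]$ with $x_t=0$ and $Y_T=G_x(x_T)$.

\begin{theorem}\label{th:concave}
Assume \textbf{A} and \textbf{Q}.
\begin{enumerate}
\item[(i)] If the game is mean-reverting at infinity, alternative (a) holds.
\item[(ii)] If it is linear-quadratic at infinity, (a) holds if and only if there is no conjugate time. Otherwise $t^*$ is the largest conjugate time.
\end{enumerate}
\end{theorem}

The proof shows that, in a large solution, all players behave alike and nearly solve \eqref{eq:linear}. Fix a solution from $(t,\lambda)$. Put $e:=\E\,\En_{t,T}$, and let $v$ be the variance of $\lambda$. We write $O$ for a quantity bounded by $C(1+|\lambda|_2^2+e)$, and $o$ for one bounded in absolute value by
\[
\epsilon(e+|\bar\lambda|^2)+C_\epsilon(1+v).
\]
The constants depend only on the data. The geometric mean of an $o$ and an $O$ is an $o$. For a process $h$, put $\|h\|_2^2:=\E\int_t^T|h_s|^2ds$.

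Let $\alpha_s:=\int a\,\Lambda_s(da)$ and $\beta_s:=\E[\alpha_s|\G_T]=\E[\alpha_s|\G_s]$. Define $x$ and $\tilde Y$ pathwise by
\begin{equation}\label{eq:adjoint}
\begin{aligned}
\dot x&=(b_1+b_2)x+b_3\beta,& x_t&=\bar\lambda,\\
-\dot{\tilde Y}&=b_1^\top\tilde Y+F_x(s,x,\beta),&\tilde Y_T&=G_x(x_T).
\end{aligned}
\end{equation}
Put $Y_s:=\E[\tilde Y_s|\G_s]$ and $R_s:=F_a(s,x_s,\beta_s)+b_3^\top Y_s$, taking progressive versions throughout. For $(\G_s)$-progressive $h$ with $\|h\|_2<\infty$, integration by parts gives
\begin{equation}\label{eq:duality}
\E\int_t^TR_s\cdot h_s\,ds=\E\Bigl[\int_t^T(F_x\cdot y^h_s+F_a\cdot h_s)ds+G_x(x_T)\cdot y^h_T\Bigr].
\end{equation}

\begin{lemma}\label{le:reduction}
We have $e-\|\beta\|_2^2=o$ and $\|R\|_2^2=o$.
\end{lemma}

\begin{proof}
\textit{First step.} Let $\Lambda'$ be an $(\F_s)$-progressive control with expected energy $O$, mean $\alpha'$ and state $X'$. Let $z'$ solve $\dot z'=b_1z'+b_2x+b_3\alpha'$ with $z'_t=\bar\lambda$, and put
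\[
\hat J(\Lambda'):=\E\Bigl[\int_t^T\!\int_AF(s,z'_s,\mu_s,a)\Lambda'_s(da)ds+G(z'_T,\mu_T)\Bigr].
\]
Write $z$ for the process $z'$ associated with $\Lambda$. Then $\E[z_s|\G_T]=x_s$, so that $\bar\mu_s-x_s=\E[X_s-z_s|\G_T]$. By (Q.1), Lemma \ref{le:moments} and Gronwall's inequality, $\E\|X-z\|^2=o$. Hence $\E\|\bar\mu-x\|^2=o$, and the same argument gives $\E\|X'-z'\|^2=o$. By (Q.2), $J(\Lambda')-\hat J(\Lambda')=o$. Optimality now yields
\begin{equation}\label{eq:hatopt}
\hat J(\Lambda')\le\hat J(\Lambda)+o .
\end{equation}

\textit{Second step.} We identify an $A$-valued control with its Dirac mass. The process $z'$ associated with $\beta$ is $x$. Jensen's inequality given $\G_T$, applied to $F+c|a|^2$ and to $G$, shows that
\begin{equation}\label{eq:jensen}
\hat J(\Lambda)+c\,(e-\|\beta\|_2^2)\le\hat J(\beta).
\end{equation}
By \eqref{eq:hatopt}, the nonnegative quantity $e-\|\beta\|_2^2=\E\int_t^T\!\int|a-\beta_s|^2\Lambda_s(da)ds$ is an $o$. It follows that $\E\|z-x\|^2=o$ and $\E\|X-x\|^2=o$. Consequently
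\begin{equation}\label{eq:dirac}
\E\sup_s\int|y-x_s|^2\mu_s(dy)=o .
\end{equation}

\textit{Third step.} Let $h$ be $(\G_s)$-progressive with $\|h\|_2^2=O$. The process $z'$ associated with $\beta+h$ is $x+y^h$. Expand $\hat J$ to first order at $\beta$, and use \eqref{eq:dirac} to replace $\mu_s$ by $\delta_{x_s}$ in the gradients. By \eqref{eq:duality}, for some constant $C_2$,
\[
\hat J(\beta+h)-\hat J(\beta)\ge\E\int_t^TR_s\cdot h_s\,ds-C_2\|h\|_2^2-o .
\]
The left side is at most $o$, by \eqref{eq:hatopt} and \eqref{eq:jensen}. Since $\|R\|_2^2=O$, we may take $h=R/(2C_2)$, which gives $\|R\|_2^2=o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:concave}]
(i) The process $x$ in \eqref{eq:adjoint} differs by at most $C|\bar\lambda|$ from the solution started at zero. Take $h=\beta$ in \eqref{eq:duality} and apply \eqref{eq:revert} pathwise. This gives
\[
c'\|\beta\|_2^2\le C+C|\bar\lambda|\,\|\beta\|_2+\|R\|_2\|\beta\|_2 .
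\]
By Lemma \ref{le:reduction}, $e\le C(1+|\bar\lambda|^2)+o$. This implies \eqref{eq:apriori}, and Theorem \ref{th:apriori} applies.

(ii) By strong concavity, $a\mapsto F_a(s,0,a)$ has a uniformly bounded inverse. Eliminating $\beta$ turns \eqref{eq:linear} into $\frac d{ds}(x,Y)=M(s)(x,Y)$, with $M$ a bounded matrix. As in Radon's lemma for Riccati equations (see \cite{BSYY}), define $d\times d$ matrices $U_s,V_s$ by
\[
\tfrac d{ds}(U\ \ V)=-(U\ \ V)M,\qquad(U_T\ \ V_T)=(-G_x\ \ \mathrm{Id}).
\]
The matrix $(U_s\ \ V_s)$ is Lipschitz in $s$ and has rank $d$. Along solutions of \eqref{eq:linear}, the vector $U_sx_s+V_sY_s$ is constant and equal to $Y_T-G_x(x_T)$. So $s$ is conjugate exactly when $V_s$ is singular. The conjugate times thus form a compact subset of $[0,T)$.

Return to the processes of \eqref{eq:adjoint}. For fixed $s$, the function $u\mapsto\E[(x_u,Y_u)|\G_s]$ satisfies the terminal condition. It solves the same linear equation on $[s,T]$, with a source bounded by $C\E[|R_u|\,|\G_s]$. Therefore
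\begin{equation}\label{eq:UV}
|U_sx_s+V_sY_s|\le C\,\E\Bigl[\int_s^T|R_u|du\,\Big|\,\G_s\Bigr].
\end{equation}

Suppose that $[t_0,T]$ contains no conjugate time and that $t\ge t_0$. Then $V^{-1}$ is bounded on $[t_0,T]$, and
\[
|\beta_s|\le C\Bigl(|x_s|+|R_s|+\E\Bigl[\int_s^T|R_u|du\,\Big|\,\G_s\Bigr]\Bigr).
\]
By Gronwall's inequality, $\|\beta\|_2^2\le C(|\bar\lambda|^2+\|R\|_2^2)$. Lemma \ref{le:reduction} now gives \eqref{eq:apriori} for $t\ge t_0$. Theorem \ref{th:apriori}, applied on $[t_0,T]$, shows that $K$ is finite there.

Suppose instead that $t$ is conjugate. Choose $w\ne0$ with $w^\top V_t=0$. Then $U_t^\top w\ne0$ by the rank condition. For a solution from the Dirac mass at $x_t=\ell U_t^\top w$, \eqref{eq:UV} and Lemma \ref{le:reduction} give
\[
|x_t|^2\le C\|R\|_2^2\le\epsilon(e+|x_t|^2)+C_\epsilon .
\]
If $K(t)$ were finite, we could choose such solutions with $e\le(1+K(t))(1+2|x_t|^2)$. This is a contradiction for $\epsilon$ small and $\ell$ large. Hence $K(t)=\infty$.
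\end{proof}

\section{Counterexamples}\label{se:counter}

\subsection{Nonexistence across a conjugate time}
Alternative (b) does occur. With a nondegenerate common noise, it can leave no solution of any kind.

\begin{proposition}\label{pr:LQ}
Assume \textbf{A} and \textbf{Q}, with $b=b_1x+b_2\bar\nu+b_3a$, $f=F$ and $g=G$. Suppose that the gradients of $F$ and $G$ are linear in $(x,\bar\nu,a)$, that $\sigma$ and $\sigma_0$ are constant, and that $\sigma_0\sigma_0^\top$ is invertible. Then, for any $\lambda\in\P^2(\R^d)$, there is a solution from $(t,\lambda)$ if and only if $[t,T)$ contains no conjugate time.
\end{proposition}

\begin{proof}
Sufficiency is part of Theorem \ref{th:concave}. Conversely, take a solution, and define $\beta,Y,R$ as above, but now with $x_s:=\bar\mu_s$. Then
\[
dx_s=\bigl((b_1+b_2)x_s+b_3\beta_s\bigr)ds+\sigma_0dB_s .
\]
Translating $\Lambda_s$ by $\epsilon h_s$, with $h$ a bounded $(\G_s)$-progressive process, translates the state by $\epsilon y^h$. By linearity of the gradients, the derivative of the reward at $\epsilon=0$ is the expression \eqref{eq:duality}. So $R=0$. The Brownian term vanishes under the conditioning that led to \eqref{eq:UV}, and we obtain $U_sx_s+V_sY_s=0$ a.s., for every $s$.

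Let $s_0\in[t,T)$ be conjugate, and choose $w\ne0$ with $w^\top V_{s_0}=0$. Put $s=s_0+\delta$. Since $V$ is Lipschitz and $Y$ is bounded in $L^2$, the $L^2$ norm of $w^\top V_sY_s$ is at most a constant times $\delta$. On the other hand, $x_s-\E[x_s|\G_{s_0}]$ equals $\sigma_0(B_s-B_{s_0})$ plus a drift term. The drift is square integrable, so the $L^2$ norm of this term, divided by $\sqrt\delta$, tends to zero. Since $\sigma_0^\top U_{s_0}^\top w\ne0$, the $L^2$ norm of $w^\top U_sx_s$ is at least a positive constant times $\sqrt\delta$ for small $\delta$. This is a contradiction.
\end{proof}

For example, take the game of \cite[Section 5.2]{CDL}, with $d=1$, constant volatilities, and
\[
b=a,\qquad f=-a^2,\qquad g=-(x+\vartheta\bar\nu)^2 .
\]
A time $s$ is conjugate when $1+(1+\vartheta)(T-s)=0$.\footnote{The arXiv version of \cite{CDL} prints the resonant value as $(1-T)/T$, which corresponds to the opposite sign of $g$. With the signs above, the first order condition gives $(1+(1+\vartheta)T)\,\E X_T=\bar\lambda$.} If $\vartheta>-1-1/T$, this game and all its lower order perturbations satisfying \textbf{A} have solutions from every initial law. If $\vartheta\le-1-1/T$ and $\sigma_0\ne0$, the unperturbed game has no solution on $[0,T]$ for any initial law. In comparison, the weak mean-reverting and Lasry--Lions conditions require $\vartheta\ge0$, and the weak monotonicity of \cite{Ahuja} requires $\vartheta\ge-1$.

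\subsection{The range of exponents}

\begin{proposition}
Let $p,p'\ge1$ violate (A.2). Then there are data satisfying the rest of Assumption \textbf{A} for which no solution exists from any $(t,\lambda)$ with $t<T$.
\end{proposition}

\begin{proof}
Take $d=1$, $A=\R$, $b=a$ and $\sigma=\sigma_0=1$. If $p'=1$, let $f=-|a|$ and $g=2x$. Constant controls then earn arbitrarily large rewards.

If $1<p'<p$, let $f=-|a|^{p'}/p'$ and $g=x|\bar\nu|^{p-1}$. Suppose that a solution exists. The estimate \eqref{eq:mom2} does not use (A.2), so $x_s:=\bar\mu_s$ has moments of order $p$. Put $Y_s:=\E[|x_T|^{p-1}|\G_s]$. Up to a constant, the reward of an admissible $(\F_s)$-progressive control $\Lambda'$ is
\[
\E\int_t^T\!\int\bigl(aY_s-|a|^{p'}/p'\bigr)\Lambda'_s(da)ds .
\]
Replacing $\Lambda_s$ by the pointwise maximizer on $\{Y_s\le n\}$ keeps the control admissible. Hence $\Lambda_s$ is the Dirac mass at $Y_s^{1/(p'-1)}$, and $dx_s=Y_s^{1/(p'-1)}ds+dB_s$. The drift is nonnegative, so $x_T\ge x_s+B_T-B_s$ and $Y_s\ge\frac12(x_s^+)^{p-1}$. Thus, for some $c>0$,
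\[
x_s\ge\bar\lambda+B_s+c\int_t^s(x_u^+)^{(p-1)/(p'-1)}du .
\]
For every $\ell$, the event that $\bar\lambda+B_s\ge\ell$ throughout $[(t+T)/2,T]$ has positive probability. The exponent exceeds one, so for large $\ell$ the process $x$ explodes before $T$ on this event. This is absurd.
\end{proof}

\subsection{The role of coercivity}
Assumption \textbf{C} cannot be dropped from Theorem \ref{th:apriori}. Take $d=1$, $A=\R$, $p=p'=2$, constant volatilities, $b=a$, $f=-a^2$, and
\[
g(x,\nu)=x^2\Bigl(1-\int y^2\bigl(1\wedge(1+|y|-|x|)^+\bigr)\nu(dy)\Bigr)^+ .
\]
Assumption \textbf{A} holds. If $g(x,\nu)>0$, then $\int_{|y|\ge|x|}y^2\nu(dy)<1$. Hence $\int g(x,\nu)\nu(dx)\le1$ for every $\nu$. Since $g\ge0$, comparison with the zero control shows that every solution has expected energy at most one. So \eqref{eq:apriori} holds.

However, $g(x,\nu)/x^2\to1$ as $|x|\to\infty$, for each $\nu$. The reward of the constant control $a$, divided by $a^2$, therefore tends to $(T-t)^2-(T-t)$ as $a\to\infty$. No solution exists when $T-t>1$.

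\appendix

\section{Stability of the state equation}\label{ap:stability}

Fix $t<r\le T$. For a Polish space $E$, let $\D(E):=C([t,r];E)\times C([r,T];E)$, with the uniform metric. Its elements are viewed as paths with a possible jump at $r$.

\begin{lemma}\label{le:stability}
For each $n$, let a filtered space carry a Wiener process $(B,W)$, a progressive control $\Lambda^n$, and adapted processes $m^n$ and $X^n$ with paths in $\D(\P^p(\R^d))$ and $\D(\R^d)$. Suppose that \eqref{eq:state} holds on each of the two intervals, the volatilities on the first being possibly projected on the ball of radius $n$. Suppose also that the jump of $X^n$ tends to zero in $L^p$, that $\sup_n\E\,\En_{t,T}(\Lambda^n)<\infty$, and that $|X^n_t|^p+\sup_s|m^n_s|_p^p$ is uniformly integrable.

Then $(\Lambda^n,X^n)$ is tight. Let $(B,W,m^n,\Lambda^n,X^n)$ converge in law along a subsequence to $(B,W,m,\Lambda,X)$, with $m$ continuous. Then $(B,W)$ is a Wiener process for the filtration of the limit, and $X$ is continuous and solves \eqref{eq:state}. In particular, the law of the limit is determined by that of $(X_t,B,W,m,\Lambda)$. Moreover, along the subsequence:
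\begin{enumerate}
\item[(a)] If $\|X^n\|^p$ is uniformly integrable, $\limsup\E\Gamma_t(m^n,\Lambda^n,X^n)\le\E\Gamma_t(m,\Lambda,X)$.
\item[(b)] If the controls are carried by one compact set, $\E\Gamma_t(m^n,\Lambda^n,X^n)\to\E\Gamma_t(m,\Lambda,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The energy bound makes $\Lambda^n$ tight, and Lemma \ref{le:moments}(i) bounds $\E\|X^n\|^p$. The drift part of $X^n$ is H\"older continuous of order $1-1/p'$, with a tight constant. The bracket of its martingale part is Lipschitz, with a tight constant. So $X^n$ is tight. The Wiener property passes to the limit.

We use the following consequence of stable convergence \cite{JM}; see also \cite[Lemma A.5]{CDL}. Let $(m^n,x^n)$ converge uniformly, let $q^n$ converge in $\V$, and let $h$ be measurable in $s$ and continuous in its other arguments. Then $\int h(s,x^n_s,m^n_s,a)dq^n$ converges to the corresponding integral for the limit, provided that $|h|\le C(1+|a|)$ along the sequence. If $h$ is only bounded above along the sequence, the upper limit is at most that integral. Thus the drift integrals are continuous functionals. Also $\Gamma_t$ is upper semicontinuous, and it is continuous on controls carried by a fixed compact set.

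The integrand $\Sigma^n_s:=(\sigma_0,\sigma)(s,X^n_s,m^n_s)$ is a continuous $L^2(ds)$-valued function of $(X^n,m^n)$. With probability tending to one, the projection leaves it unchanged. Let $\Pi_k$ replace a function, on each dyadic interval of order $k$, by its average over the preceding interval (and by zero on the first). Then $\int\Pi_k\Sigma\,d(B,W)$ is a continuous function of $(\Sigma,B,W)$, and $\Pi_k$ tends to the identity uniformly on compact subsets of $L^2$. By tightness and Lenglart's inequality, $\int(\Sigma^n-\Pi_k\Sigma^n)d(B,W)\to0$ in probability as $k\to\infty$, uniformly in $n$. The same holds for the limit. So the stochastic integrals converge jointly in law, and \eqref{eq:state} holds. Pathwise uniqueness identifies $X$ with the strong solution.

Since $\Gamma_t\le C\sup_sN(X^n_s,m^n_s)$, part (a) follows from Fatou's lemma. For (b), it remains to show that $\|X^n\|^p$ is uniformly integrable. Take $\Psi(y)=y+\sum_j(y-y_j)^+$, where $y_{j+1}\ge2y_j>0$. This function is convex and superlinear, and $\Psi(2y)\le4\Psi(y)$. If the $y_j$ grow fast enough, $\Psi$ has bounded expectation at $|X^n_t|^p+\sup_s|m^n_s|_p^p$ and at the $p$th power of the jump. Apply Lemma \ref{le:moments}(i) with $\Phi(y)=\Psi(y^p)$ on the two intervals.
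\end{proof}

\section{Sufficiency of simple rules}\label{ap:simple}

\begin{proof}[Proof of Lemma \ref{le:simple}]
Fix a countable dense set $A^0\subset A$. Embed the Polish space of values of $(\xi,B,W,\mu)$ in the Hilbert cube. For each finite-dimensional simplex, fix a countable uniformly dense set of continuous maps from the cube to the simplex. Our family consists of the simple rules with dyadic partitions, atoms in $A^0$, and weights taken from these sets. Let $\Lambda'$ be admissible. We may assume that its expected energy is finite, since otherwise $J(\Lambda')=-\infty$.

\textit{First step.} Move the mass that $\Lambda'_s$ puts on $\{|a|>\ell\}$ to $a_0$. As $\ell\to\infty$,
\[
\int_t^T\!\int_{|a|>\ell}|b(s,X'_s,\mu_s,a)-b(s,X'_s,\mu_s,a_0)|\Lambda'_s(da)ds\to0\quad\text{in }L^p .
\]
By the Lipschitz condition, the corresponding states converge to $X'$ in $L^p$ for the supremum norm. The rewards converge by (A.5) and Vitali's theorem, applied under the measure $dP\,ds\,\Lambda'_s(da)$ for the running part. So we may assume that $\Lambda'$ is carried by a compact set.

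\textit{Second step.} On each dyadic interval, replace $\Lambda'$ by its average over the preceding one, using $\delta_{a_0}$ on the first. Round the result to a finite net of finitely supported measures on a bounded part of $A^0$. The controls so obtained are admissible, and they converge to $\Lambda'$ in $\V$ as the partition and the net are refined. By Lemma \ref{le:stability}(b), we may assume that $\Lambda'$ equals $\Lambda'_i$ on $(s_i,s_{i+1}]$ for $0\le i<k$. Here the $\Lambda'_i$ take values in a finite set $\Theta$, and $(\Lambda'_0,\dots,\Lambda'_i)$ is conditionally independent of $\H_T$ given $\H_{s_i}$.

\textit{Third step.} For $\theta\in\Theta^k$, let $v_k(\theta)$ be the realized reward of the deterministic control $\theta$. It is integrable and $\H_T$-measurable. Pathwise uniqueness on successive intervals gives $J(\Lambda')=\E\,v_k(\Lambda'_0,\dots,\Lambda'_{k-1})$. Define by backward induction
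\[
v_i(\theta_0,\dots,\theta_{i-1}):=\max_{\theta_i\in\Theta}\E[v_{i+1}(\theta_0,\dots,\theta_i)\,|\,\H_{s_i}].
\]
By conditional independence, $\E\,v_{i+1}(\Lambda'_0,\dots,\Lambda'_i)\le\E\,v_i(\Lambda'_0,\dots,\Lambda'_{i-1})$. Equality holds for a control that selects an $\H_{s_i}$-measurable maximizer at each stage. This control is at least as good as $\Lambda'$, and it has the form of a simple rule with Borel weights. Those weights are limits in probability of weights from our countable sets. A last application of Lemma \ref{le:stability}(b) completes the proof.
\end{proof}

\end{document}
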